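\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,bm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HS}{\mathbb{R}^3_-}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bn}{\bm{n}}
\newcommand{\br}{\bm{r}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bd}{\bm{d}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bga}{\bm{\gamma}}
\newcommand{\bph}{\bm{\varphi}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bT}{\mathbf{T}}
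\newcommand{\sg}{\widehat{\nabla}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Dislocations of arbitrary shape]{Uniqueness and non-uniqueness for elastic dislocations of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a buried fault and of its slip from one measurement of the static displacement at the surface of an isotropic half space with Lipschitz Lam\'e parameters. Earlier uniqueness theorems restrict the shape of the two faults being compared, typically to graphs in a common frame. We give a local condition on the slip under which a dislocation is determined among all Lipschitz faults and slips of all directions. The condition holds for generic slips on every fault, and for all tangential or normal slips of full support on a generic $C^2$ fault. Among piecewise smooth graphs in a common frame, uniqueness holds if and only if the slip is nowhere a rigid motion. Uniqueness fails for polyhedral graphs in two different frames, even with tangential slips that are constant on each face.
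\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the extent to which the static deformation of the Earth's surface determines the fault that caused it. We use the model of Aspri, Beretta, Mazzucato and de Hoop \cite{ABMdH}. The medium fills the half space $\HS=\{x_3<0\}$ and has a known isotropic elasticity tensor $\CC$ with Lipschitz Lam\'e parameters. A fault is a Lipschitz surface $S$ with unit normal $\bn$ and compact closure in $\HS$. A slip $\bg$ on $S$ produces a displacement $\bu$ that solves
\begin{equation}\label{eq:P}
\begin{cases}
\dv(\CC\sg\bu)=\bm 0 & \text{in } \HS\setminus\overline S,\\
(\CC\sg\bu)\bm e_3=\bm 0 & \text{on } \{x_3=0\},\\
[\bu]_S=\bg,\quad [(\CC\sg\bu)\bn]_S=\bm 0.
\end{cases}
\end{equation}
The \emph{inverse problem} is to find $S$ and $\bg$ from the values of $\bu$ on a non-empty open subset $\Sigma$ of $\{x_3=0\}$.

Theorem 5.1 of \cite{ABMdH} gives uniqueness when the two faults being compared are piecewise linear graphs in a common frame, and the slips are bounded, tangential (or normal), of class $H^{1/2}$, and supported on the whole fault. The graph condition makes every part of either fault accessible from outside. The case in which a fault enters a region enclosed by the two surfaces is left open there.

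The other results known to us also restrict the geometry. Planar faults are treated in \cite{VVI}. Aspri, Beretta and Mazzucato \cite{ABM} consider layered media and slips of arbitrary direction that vanish on $\partial S$, on Lipschitz graphs in a common frame (see, however, Remark \ref{rem:ABM}). Diao, Liu and Meng \cite{DLM1,DLM2} treat polyhedral faults under conditions on the jumps at the corners. For the Laplace equation and graphs over the boundary plane, Volkov and Jiang \cite{VJ} show that uniqueness can fail, and that it holds for finite-energy jumps that are nowhere locally constant.

Our first result makes no assumption on the shape of either fault or on the direction of either slip. Call a slip \emph{degenerate} if, on some open piece of the fault, it is the trace of a one-sided solution of the Lam\'e system with zero traction. Theorem \ref{th:main} states that a dislocation with nondegenerate slip is determined by its data among \emph{all} dislocations. Degeneracy is exceptional in two senses. On every fault, generic slips are nondegenerate (Theorem \ref{th:slips}); in particular, the graph hypothesis can be deleted from the theorem of \cite{ABMdH} for a residual set of slips in the class used there. On a generic $C^2$ fault, every tangential or normal slip of full support is nondegenerate (Theorem \ref{th:faults}).

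Next, for piecewise smooth graphs in a common frame, we describe all failures of uniqueness (Theorem \ref{th:graph}). A dislocation is determined within this class if and only if its slip agrees with a rigid motion on no open set. This is the elastic counterpart of the condition in \cite{VJ}. It covers curved faults, oblique slips, and the piecewise constant slips of patch models, whose energy is infinite. The theorem of \cite{ABMdH} follows as a special case.

Finally, we show that uniqueness without any hypothesis is false, even for tangential slips. For any two non-parallel directions there are two five-faced polyhedral faults, each a graph in one of these directions, with tangential slips constant on each face, that give the same data in every medium (Theorem \ref{th:oct}). There are also smooth faults with smooth, tangential, nowhere rigid slips that give the same data (Proposition \ref{prop:ball}). One case is settled here only for generic slips: polyhedral faults that are not graphs in a common frame, with tangential or normal slips that are $H^{1/2}$ across the edges (Remark \ref{rem:open}).

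Section \ref{sec:not} fixes notation, and Section \ref{sec:dir} describes the solution of the direct problem. Section \ref{sec:inv} treats faults of arbitrary shape, and Section \ref{sec:gr} treats graphs. The examples are in Section \ref{sec:ex}, with one explicit calculation deferred to the Appendix.

\section{Notation and Functional Setting}\label{sec:not}

We write $\sg\bv$ for the symmetric part of $\nabla\bv$. A \emph{rigid motion} is a field $\br(\bx)=\bm a\times\bx+\bm b$. The surface measure on $S$ is $\delta_S$. For a field of bounded variation, $D\bv$ is the distributional gradient and $\nabla\bv$ is its absolutely continuous part. The letter $c$ denotes constants that may change from line to line.

A \emph{chart} is a cylinder $C=B'\times I$ with closure in $\HS$, where $B'$ is a disk and $I$ an interval in some orthonormal coordinates $(\by,z)\in\RR^2\times\RR$, together with a Lipschitz function $f$ from $B'$ to a compact subset of $I$. Its \emph{halves} $C^+$ and $C^-$ are the parts above and below the graph of $f$.

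\subsubsection*{\bf Weak $L^2$ spaces}
We write $F\in L^{2,\infty}$ if $|\{|F|>t\}|\le K^2t^{-2}$ for some $K$ and all $t>0$. Such an $F$ is in $L^p_{\rm loc}$ for $p<2$. For measurable $A$ and $\tau\ge1$,
\begin{equation}\label{eq:weak}
\int_A|F|\le 2K|A|^{1/2},\qquad \int_{A\cap\{|F|\le \tau\}}|F|^2\le |A|+2K^2\log \tau .
\end{equation}
By real interpolation, a sublinear operator that is bounded on $L^p$ for all $1<p<\infty$ is bounded on $L^{2,\infty}$. This applies to the Hardy--Littlewood maximal operator $M$, and to the centered maximal operator $M_z$ in the variable $z$ alone.

We shall use Lipschitz truncation \cite{AF}. Let $\bW\in W^{1,1}(\RR^3)$ have compact support, with $\nabla\bW\in L^{2,\infty}$. The sets $A_t=\{M|\nabla\bW|>t\}$ are bounded and decrease with $t$. There are fields $\bW_t$, Lipschitz with constant $ct$, such that
\begin{equation}\label{eq:trunc}
\bW_t=\bW \text{ and } \nabla\bW_t=\nabla\bW \text{ a.e. outside } A_t,\qquad |A_t|\le ct^{-2}.
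\end{equation}
It follows that $\nabla\bW_t\to\nabla\bW$ in $L^{3/2}$, and hence $\bW_t\to\bW$ in $L^3$, as $t\to\infty$.

\section{The direct problem: structure of the solution}\label{sec:dir}

\subsection{Main assumptions}
As in \cite{ABMdH}, $\CC\mathbf A=\lambda(\operatorname{tr}\mathbf A)\mathbf I+\mu(\mathbf A+\mathbf A^T)$, where $\lambda,\mu$ are bounded Lipschitz functions with
\[
\inf\mu>0,\qquad \inf(3\lambda+2\mu)>0,\qquad |\nabla\lambda|+|\nabla\mu|\le c(1+|\bx|)^{-1}.
\]
We rely on two known facts about this system.
\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item\label{UC} An $H^1_{\rm loc}$ solution of $\dv(\CC\sg\bv)=\bm0$ in a connected open set that vanishes on a non-empty open subset vanishes identically \cite{LNW}.
\item\label{LP} Let $\Omega\Subset\HS$ be a smooth domain and $1<p<\infty$. For $\bF\in L^p(\Omega)$, the equation $\dv(\CC\sg\bv)=\dv\bF$ has a unique solution in $W^{1,p}_0(\Omega)$, and $\|\nabla\bv\|_{L^p}\le c\|\bF\|_{L^p}$ \cite{DM}. If $p\ge6/5$, uniqueness applied to cut-offs of $\bv$ shows that $\bv\in H^1_{\rm loc}$ wherever $\bF\in L^2_{\rm loc}$.
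\end{enumerate}

\begin{definition}
A \emph{fault} is an oriented surface $S$, not necessarily connected, with compact closure in $\HS$ and with $\HS\setminus\overline S$ connected, that has the following local form. Each point of $\overline S$ lies in a chart in which $S$ is the graph of $f$ over $B'\cap\omega$, for a Lipschitz open set $\omega\subset\RR^2$, and $\bn$ points upward. The chart is \emph{full} if $B'\subset\omega$.
\end{definition}

\begin{definition}
A \emph{patch} is a relatively open set $P\subset S$ such that $\overline P\setminus P$ lies in a finite union of rectifiable curves. A slip is \emph{admissible} if it is a finite sum of fields $\one_P\bga|_S$, with $P$ a patch and $\bga\in H^1(\RR^3)\cap L^\infty(\RR^3)$. A \emph{dislocation} is a pair $(S,\bg)$ with $\bg$ admissible and $\supp\bg=\overline S$.
\end{definition}

Bounded fields in $H^{1/2}(S)$ are admissible, by extension and truncation. So are slips that are constant on each face of a polyhedral fault. Reversing $\bn$ changes the sign of the jump, so we identify two dislocations when the measures $\bg\otimes\bn\,\delta_S$ coincide.

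\subsection{The displacement and the stress}
Following \cite{ABMdH}, we read \eqref{eq:P} as the source problem
\begin{equation}\label{eq:source}
\dv(\CC D\bu)=\dv\big(\CC(\bg\otimes\bn)\delta_S\big)\quad\text{in }\HS,
\end{equation}
with zero traction on $\{x_3=0\}$. By \cite[Section 3]{ABMdH}, every source in $H^{-2}$ with compact support in $\HS$ has exactly one very weak solution with $(1+|\bx|)^{-1}\bu\in L^2(\HS)$. If the source is in $H^{-1}$, then also $\nabla\bu\in L^2(\HS)$.

\begin{proposition}\label{prop:dir}
Let $\bg$ be admissible. Then $\bu=\bU+\bv$, where $\bU$ is bounded and has compact support in $\HS$, $\bv\in W^{1,1}_{\rm loc}$, and
\[
D\bU=\nabla\bU\,d\bx+\bg\otimes\bn\,\delta_S,\qquad \nabla\bU\in L^{2,\infty},\qquad \nabla\bv\in L^{2,\infty}_{\rm loc}.
\]
The stress $\CC\nabla\bu$ is divergence free in $\HS$. The field $\bu$ is $H^1$ near every point of $\overline{\HS}\setminus\overline S$. It is $H^1$ on both sides of $S$ near every point of $S$ outside a finite union of rectifiable curves.
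\end{proposition}

\begin{proof}
By linearity and a partition of unity, we may assume that $\bg=\one_P\bga|_S$, with $\bga$ compactly supported in a chart $C$. Let $P'\subset B'$ be the projection of $P\cap C$. Put $\bU=\theta\bga$, where $\theta=0$ for $z<f(\by)$ and
\[
\theta(\by,z)=\min\Big\{1,\frac{\dist(\by,\RR^2\setminus P')}{z-f(\by)}\Big\}\quad\text{for } z>f(\by).
\]
The upper trace of $\theta$ is $\one_{P'}$. At almost every point where $|\nabla\theta|>s$ we have $\dist(\by,\partial P')<z-f(\by)<c/s$. Since $\partial P'$ lies in finitely many rectifiable curves, such points fill a volume of at most $cs^{-2}$ when $s\geq1$. Hence $\bU$ has the stated properties. It is $H^1$ on each side of $S$ away from $\overline P\setminus P$.

Take a smooth domain $\Omega\Subset\HS$ containing $\supp\bU$. Use \ref{LP} to solve $\dv(\CC\sg\bv_0)=-\dv(\CC\nabla\bU)$ in $\Omega$. By interpolation, $\nabla\bv_0\in L^{2,\infty}(\Omega)$. Moreover, $\bv_0\in H^1_{\rm loc}$ wherever $\nabla\bU\in L^2_{\rm loc}$. Let $\eta\in C_c^\infty(\Omega)$ equal $1$ near $\supp\bU$. Then $\bU+\eta\bv_0$ solves \eqref{eq:source} up to a compactly supported error in $H^{-1}$. This error is removed by a field $\bv_1$ with $\nabla\bv_1\in L^2(\HS)$. By uniqueness, $\bu=\bU+\eta\bv_0+\bv_1$. Equation \eqref{eq:source} now reads $\dv(\CC\nabla\bu)=\bm0$.
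\end{proof}

\begin{remark}\label{rem:conv}
Let $\bu_i$ be the displacement of $(S_i,\bg_i)$, $i=1,2$. Suppose that $\bw\in L^2\cap BV$ has compact support in $\HS$, and that
\[
D\bw=\nabla\bw\,d\bx+\bg_1\otimes\bn_1\,\delta_{S_1}-\bg_2\otimes\bn_2\,\delta_{S_2},\qquad \dv(\CC\nabla\bw)=\bm0 .
\]
Then $\bu_1-\bu_2=\bw$ by uniqueness for the source problem, so $\bu_1=\bu_2$ on $\Sigma$. The second condition is automatic if $\bw$ is piecewise rigid.
\end{remark}

\section{The inverse problem: uniqueness for faults of arbitrary shape}\label{sec:inv}

A dislocation is \emph{identifiable} if no other dislocation produces the same displacement on $\Sigma$. A field $\bv\in H^1(C^\pm)$ on one half of a chart is \emph{unloaded} if
\[
\int_{C^\pm}\CC\sg\bv:\nabla\bph\,d\bx=0\qquad\text{for all }\bph\in C_c^\infty(C).
\]
Thus $\bv$ solves the Lam\'e system and has zero traction on the graph.

\begin{definition}
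A slip $\bg$ on $S$ is \emph{degenerate} if, for some full chart $C$, its restriction to $S\cap C$ is the trace of an unloaded field on $C^+$ or on $C^-$.
\end{definition}

The zero field is unloaded, so a nondegenerate slip has full support. Our main uniqueness result is the following.

\begin{theorem}\label{th:main}
Let $S$ be any fault and let $\bg$ be a nondegenerate admissible slip on $S$. Then $(S,\bg)$ is identifiable.
\end{theorem}

When two dislocations are compared, we write $\bw=\bu_1-\bu_2$ and $\bT=\CC\nabla\bw$. We let $G$ be the unbounded component of $\HS\setminus(\overline{S}_1\cup\overline{S}_2)$, which contains a layer below $\{x_3=0\}$. We first record two consequences of unique continuation. The second is also the starting point of \cite{ABMdH}.

\begin{lemma}\label{lem:cauchy}
\textup{(i)} An unloaded field whose trace vanishes on a non-empty open part of the graph is zero. \textup{(ii)} If $\bu_1=\bu_2$ on $\Sigma$, then $\bw=\bm0$ in $G$.
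\end{lemma}

\begin{proof}
For (i), extend the field by zero across that part of the graph. The extension is an $H^1$ solution in a connected open set, so \ref{UC} applies. For (ii), argue in the same way across $\Sigma$, after extending $\lambda$ and $\mu$ by even reflection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $(S_1,\bg_1)=(S,\bg)$, and let $(S_2,\bg_2)$ have the same data. We claim that $\overline G$ contains $Y=\HS\setminus\overline S_2$.

Suppose it does not. Since $Y$ is connected, the non-empty relatively closed set $Y\cap\overline G$ is not open. So there is a point $\bm p\in Y\cap\overline G$ that is a limit of points outside $\overline G$. It cannot lie in any component of $\HS\setminus(\overline S_1\cup\overline S_2)$, so $\bm p\in\overline S_1\setminus\overline S_2$.

Choose a chart $C$ for $S_1$ around $\bm p$ whose closure misses $\overline S_2$. The set $C\setminus\overline S_1$ meets both $G$ and the complement of $\overline G$, so it is disconnected. Hence $C$ is full, and one of its halves lies in $G$. By Proposition \ref{prop:dir}, we may pass to a smaller full chart, possibly around another point, such that $\bu_1$ is $H^1$ on both halves. Also $\bu_2\in H^1(C)$.

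By Lemma \ref{lem:cauchy}, $\bw$ and $\bT$ vanish on the half that lies in $G$. Since $\dv\bT=\bm0$ in $C$, the field $\bw$ is unloaded on the other half. Its jump across $S_1\cap C$ is $\bg_1$, so its trace from that half is $\pm\bg_1$. Thus $\bg_1$ is degenerate, a contradiction.

The claim shows that $G$ is the only component of $\HS\setminus(\overline S_1\cup\overline S_2)$. Hence $\bu_1=\bu_2$ almost everywhere. The singular parts of $D\bu_1$ and $D\bu_2$ therefore agree, that is, $\bg_1\otimes\bn_1\,\delta_{S_1}=\bg_2\otimes\bn_2\,\delta_{S_2}$.
\end{proof}

We now show that degenerate slips are exceptional on every fault.

\begin{theorem}\label{th:slips}
Let $S$ be any fault, and let $X$ be a Banach space of admissible slips, continuously embedded in $L^2(S)$. Suppose that, for each full chart $C$, some element of $X$ vanishes on a non-empty open subset of $S\cap C$ but not on all of $S\cap C$.
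\begin{enumerate}[label=\textup{(\roman*)}]
\item The nondegenerate slips form a dense $G_\delta$ subset of $X$.
\item If $\bga$ is nondegenerate and admissible, and $\bg$ is any admissible slip, then $(S,\bg+t\bga)$ is identifiable for all but countably many $t\in\RR$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose countably many full charts $C_j$ so that every open set meeting $S$ contains one of them. Let $N_j^\pm$ be the linear space of admissible slips that agree on $S\cap C_j$ with the trace of an unloaded field on $C_j^\pm$. If $C_j$ is contained in a full chart $C$, its halves are $C_j\cap C^+$ and $C_j\cap C^-$, in some order. So a slip is degenerate exactly when it lies in some $N_j^\pm$.

By Lemma \ref{lem:cauchy}(i) and the hypothesis, $N_j^\pm\cap X$ is a proper subspace of $X$, so it has empty interior. It is the union over $m\in\mathbb N$ of the sets of slips whose unloaded field has $H^1$ norm at most $m$. These sets are closed by weak compactness. Baire's theorem gives (i).

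Since $\bga\notin N_j^\pm$, the line $\bg+\RR\bga$ meets each $N_j^\pm$ at most once. Theorem \ref{th:main} then gives (ii).
\end{proof}

One may take $X=H^{1/2}(S)\cap L^\infty(S)$, or the Lipschitz slips that vanish on $\partial S$. If $S$ is piecewise linear or $C^2$, one may also take the tangential, or the normal, fields in either space.

\begin{remark}\label{rem:reg}
Elliptic regularity gives explicit criteria. If $S$ is $C^2$, an unloaded field is $C^{1,1/2}$ up to the graph, by the Schauder theory for the traction problem \cite{ADN}, \cite[Chapter 6]{Mo}. So a degenerate slip is $C^{1,1/2}$ on some open set. If $S$ is piecewise linear and $\lambda,\mu$ are constant, a degenerate slip is real analytic on some open set \cite[Chapter 6]{Mo}. In that case every nowhere analytic admissible slip is identifiable.
\end{remark}

For tangential or normal slips, the genericity can be moved from the slip to the fault. Let $\mathcal M$ be a compact, connected, oriented smooth surface with non-empty boundary. Let $\mathcal E$ be the set of $C^2$ embeddings of $\mathcal M$ in $\HS$, which is open in $C^2(\mathcal M;\RR^3)$. Each $\Phi\in\mathcal E$ defines a fault $S_\Phi=\Phi(\mathcal M\setminus\partial\mathcal M)$.

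\begin{theorem}\label{th:faults}
For all $\Phi$ in a dense $G_\delta$ subset of $\mathcal E$, every dislocation $(S_\Phi,\bg)$ with tangential or normal slip is identifiable.
\end{theorem}

\begin{proof}
Fix a countable family of closed coordinate disks $K$ whose interiors form a base for the interior of $\mathcal M$. Let $\mathcal E_{K,m}$ be the set of $\Phi\in\mathcal E$ for which there is $\bV:K\to\RR^3$ with
\begin{equation}\label{eq:tan}
\|\bV\|_{C^{1,1/2}(K)}\le m,\qquad |\bV|\ge 1/m,\qquad \det(\bV,\partial_1\Phi,\partial_2\Phi)=0\quad\text{on }K.
\end{equation}
If $S_\Phi$ carries a degenerate tangential slip of full support, then $\Phi$ lies in some $\mathcal E_{K,m}$, by Remark \ref{rem:reg}. These sets are closed by the Arzel\`a--Ascoli theorem. We show that they have empty interior.

Suppose that $\Phi$ is an interior point. Let $\bm\nu$ be the normal to $S_\Phi$ at the image of the center $\by_0$ of $K$. Let $\zeta$ be a cut-off supported in $K$ and equal to $1$ near $\by_0$. For a small fixed $\kappa>0$ and all $0<\varepsilon\le 1$, the map
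\[
\Phi_\varepsilon=\Phi+\kappa\varepsilon^2\zeta(\by)\big(\cos(y_1/\varepsilon)+\cos(y_2/\varepsilon)\big)\bm\nu
\]
lies in $\mathcal E_{K,m}$. Along a sequence $\varepsilon\to0$, the corresponding fields $\bV_\varepsilon$ converge in $C^1$ to some $\bV$ with $|\bV|\ge1/m$. Also $\Phi_\varepsilon\to\Phi$ in $C^1$.

Near $\by_0$ we have $\partial_j^2\Phi_\varepsilon=\partial_j^2\Phi-\kappa\cos(y_j/\varepsilon)\bm\nu$ and $\partial_1\partial_2\Phi_\varepsilon=\partial_1\partial_2\Phi$. Differentiate the last identity in \eqref{eq:tan} with respect to $y_1$. The result shows that $\cos(y_1/\varepsilon)\det(\bV,\bm\nu,\partial_2\Phi)$ converges uniformly near $\by_0$. Its weak limit is zero, so $\det(\bV,\bm\nu,\partial_2\Phi)=0$ there. In the same way $\det(\bV,\partial_1\Phi,\bm\nu)=0$. Since also $\det(\bV,\partial_1\Phi,\partial_2\Phi)=0$, Cramer's rule gives $\bV(\by_0)=\bm0$, a contradiction.

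For normal slips, replace the determinant condition by $\bV\cdot\partial_1\Phi=\bV\cdot\partial_2\Phi=0$. The same perturbation gives $\bV\cdot\bm\nu=0$ near $\by_0$, and again $\bV(\by_0)=\bm0$. Baire's theorem and Theorem \ref{th:main} complete the proof.
\end{proof}

\section{Faults that are graphs: a necessary and sufficient condition}\label{sec:gr}

Fix a direction $\bd$, and orthonormal coordinates $(\by,z)$ with the $z$ axis along $\bd$. Let $\mathcal S(\bd)$ be the class of faults $S=\{(\by,f(\by)):\by\in\omega\}$, oriented upward, where $\omega\subset\RR^2$ is a bounded Lipschitz open set, $f$ is Lipschitz on $\RR^2$, and $\Delta f$ is a finite measure on $\omega$. The class contains the piecewise linear and the piecewise smooth graphs.

For $S_1,S_2\in\mathcal S(\bd)$, put $h=f_2-f_1$. To each component $O$ of $\{\by\in\omega_1\cap\omega_2:h(\by)\neq0\}$ we associate the connected open set
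\[
D_O=\{(\by,z):\by\in O,\ z \text{ strictly between } f_1(\by)\text{ and }f_2(\by)\}.
\]
We call $D_O$ a \emph{lens} if $h=0$ on $\partial O$. Its \emph{faces} are the graphs of $f_1$ and $f_2$ over $O$.

\begin{theorem}\label{th:graph}
Let $(S_1,\bg_1)$ and $(S_2,\bg_2)$ be dislocations with $S_1,S_2\in\mathcal S(\bd)$. Then $\bu_1=\bu_2$ on $\Sigma$ if and only if $\bu_1-\bu_2$ is a rigid motion in each lens and vanishes almost everywhere outside the lenses. If this holds and the dislocations differ, then there is a lens, and a rigid motion $\br\ne\bm0$, such that $\bg_1=\br$ on one face of the lens and $\bg_2=\br$ on the other.
\end{theorem}

Formally, $\bw$ has zero traction on the boundary of each lens, and one would like to integrate by parts. But lenses can have cusps and can touch one another, and the energy of $\bw$ is not known to be finite. We deal with the energy by Lipschitz truncation, as in \cite{Le}, and with the rim of the lens by a logarithmic cut-off.

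\begin{proof}
The ``if'' part is clear. Assume that $\bu_1=\bu_2$ on $\Sigma$. Then $\bw=\bm0$ in $G$, so $\bT$ has compact support in $\HS$. By Proposition \ref{prop:dir} and mollification,
\begin{equation}\label{eq:T}
\bT\in L^{2,\infty},\qquad \int\bT:\nabla\bph\,d\bx=0\quad\text{for all locally Lipschitz }\bph .
\end{equation}

\emph{First Step: $\bw=\bm0$ almost everywhere outside the lenses.}
Take a point $(\by,z)$ off the faults. Suppose that $\by\notin\overline\omega_1\cap\overline\omega_2$, or that $z$ is not between $f_1(\by)$ and $f_2(\by)$. Then one of the two half lines from this point parallel to $\bd$ misses both faults, so the point is in $G$. Up to a null set, the remaining points lie in the sets $D_O$.

If $D_O$ is not a lens, then $h(\by_0)\ne0$ at some $\by_0\in\partial O$. This point lies on $\partial\omega_1$ or $\partial\omega_2$. A small ball around $(\by_0,\frac12(f_1+f_2)(\by_0))$ misses the faults. It meets $D_O$, and it contains points with $\by\notin\overline\omega_1\cap\overline\omega_2$. Hence $D_O\subset G$.

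\emph{Second Step: an energy inequality.}
Let $D=D_O$ be a lens. By symmetry we may assume that $h>0$ on $O$. Write $\bu_i=\bU_i+\bv_i$ as in Proposition \ref{prop:dir}. Extend $\bU_1$ from $\{z>f_1\}$, and $\bU_2$ from $\{z<f_2\}$, by the reflections $z\mapsto 2f_i(\by)-z$. Add to their difference a cut-off of $\bv_1-\bv_2$. This gives a compactly supported $\bW\in W^{1,1}(\RR^3)$ with $\nabla\bW\in L^{2,\infty}$ and $\bW=\bw$ in $D$. In particular $\bw\in L^4(D)$, by Sobolev's inequality.

Let $\chi=\chi(\by)\geq0$ be Lipschitz with compact support in $O$. We claim that
\begin{equation}\label{eq:cacc}
\int_D\chi^2|\sg\bw|^2\le c\int_D|\nabla\chi|^2|\bw|^2,
\end{equation}
with $c$ depending only on $\CC$. By the first step, $\chi\bT=\bm0$ almost everywhere outside $D$. Take $\bph=\chi^2\bW_t$ in \eqref{eq:T}, with $\bW_t$ as in \eqref{eq:trunc}. We obtain
\begin{equation}\label{eq:test}
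\int_{D\setminus A_t}\chi^2\,\CC\sg\bw:\sg\bw\le c't\int_{D\cap A_t}\chi^2|\bT|+2\Big|\int_D\chi\,\bT:(\bW_t\otimes\nabla\chi)\Big|,
\end{equation}
where $c'$ does not depend on $t$. The last integral converges as $t\to\infty$, since $\bT\in L^{3/2}$ and $\bW_t\to\bW$ in $L^3$. The first term on the right is bounded, by \eqref{eq:weak} and \eqref{eq:trunc}. So $\chi\sg\bw$, and hence $\chi\bT$, is in $L^2(D)$.

The first term on the right is therefore at most $c't|A_t|^{1/2}\|\chi^2\bT\|_{L^2(D\cap A_t)}$, which tends to zero. Letting $t\to\infty$ in \eqref{eq:test}, and using strong convexity and the Cauchy--Schwarz inequality, we get \eqref{eq:cacc}.

\emph{Third Step: removal of the cut-off.}
For $0<\varepsilon<1/e$, let $L=\log(1/\varepsilon)$ and define on $O$
\[
\chi_\varepsilon=\min\big\{1,\ L^{-1}\log_+(h/\varepsilon^2)\big\}.
\]
This function has compact support in $O$, because $h=0$ on $\partial O$, and it tends to $1$ pointwise. Its gradient is $\nabla h/(Lh)$ on $\{\varepsilon^2<h<\varepsilon\}$ and zero almost everywhere else. Hence
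\begin{equation}\label{eq:cap}
\int_O h|\nabla\chi_\varepsilon|^2\,d\by=\frac1L\int_O\nabla h\cdot\nabla\chi_\varepsilon\,d\by=-\frac1L\int_O\chi_\varepsilon\,d(\Delta h)\le\frac cL .
\end{equation}

Regard $\bg_1$ as a function of $\by$. Since $\bw$ vanishes below the lower face of $D$, its trace on that face from inside $D$ is $\bg_1$. Put $m=M_z|\nabla\bW|\in L^{2,\infty}$. For almost every $(\by,z)\in D$,
\[
|\bw(\by,z)-\bg_1(\by)|\le\int_{f_1(\by)}^{f_2(\by)}|\partial_z\bW(\by,s)|\,ds\le 2h(\by)\,m(\by,z).
\]
Split $D$ according to whether $m\le\tau$ or $m>\tau$, where $\tau=\varepsilon^{-4}$. By \eqref{eq:weak} and H\"older's inequality,
\[
\int_{D\cap\{h>\varepsilon^2\}}\frac{|\bw-\bg_1|^2}{h^2}\le 4\int_{D\cap\{m\le\tau\}}m^2+\varepsilon^{-4}\|\bw-\bg_1\|^2_{L^4(D)}\,|\{m>\tau\}|^{1/2}\le cL .
\]
Together with \eqref{eq:cap}, this gives
\[
\int_D|\nabla\chi_\varepsilon|^2|\bw|^2\le 2\|\bg_1\|_{L^\infty}^2\int_Oh|\nabla\chi_\varepsilon|^2\,d\by+\frac{c}{L^2}\int_{D\cap\{h>\varepsilon^2\}}\frac{|\bw-\bg_1|^2}{h^2}\le\frac cL .
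\]
By \eqref{eq:cacc} and Fatou's lemma, $\sg\bw=\bm0$ in $D$. So $\bw$ equals a rigid motion $\br$ in $D$.

The jump of $\bw$ is $\br$ on the lower face and $-\br$ on the upper face. Thus $\bg_1=\br$ on the first and $\bg_2=\br$ on the second, and $\br\neq\bm0$ because the slips have full support. If there is no lens, then $\bw=\bm0$ almost everywhere and the two dislocations coincide.
\end{proof}

\begin{corollary}\label{cor:graph}
Consider dislocations whose faults belong to $\mathcal S(\bd)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(S,\bg)$ is the only such dislocation with its data if and only if $\bg$ agrees with a rigid motion on no non-empty open subset of $S$.
\item Two such dislocations with normal slips and the same data coincide.
\item Two such dislocations with tangential slips and the same data coincide, unless they bound a lens that is a solid of revolution up to a null set, and both slips equal the same rotation field about its axis on its faces. This cannot happen if both faults are piecewise linear.
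\end{enumerate}
\end{corollary}

\begin{proof}
(i) Sufficiency follows from Theorem \ref{th:graph}. Conversely, let $\bg=\br$ over a disk $B'\Subset\omega$. Add to $f$ a small smooth function that is positive in $B'$ and zero elsewhere. On the new fault, use the slip $\br$ over $B'$ and $\bg$ elsewhere. Remark \ref{rem:conv} applies with $\bw=\br\one_D$, where $D$ is the lens between the two graphs.

For (ii) and (iii), suppose that the dislocations differ. Let $D$ and $\br=\bm a\times\bx+\bm b\neq\bm0$ be given by Theorem \ref{th:graph}. Since $h=0$ on $\partial O$, the gradient of $\one_D$ is the inner normal times the surface measure on the two faces.

(ii) Here $\br\times\bn=\bm0$ on the faces, so $2|D|\bm a=\int_D\operatorname{curl}\br=\bm0$. Then $\br=\bm b$ is normal to both faces. Hence $\nabla h=\bm0$ in $O$, which is impossible.

(iii) Here $\br\cdot\nabla\one_D=0$ in the sense of distributions. So $D$ is invariant, up to null sets, under the flow of $\br$. Since $D$ is bounded, $\br$ is a rotation field and $\bm a\ne\bm0$. If $\br$ is tangent to an open piece of a plane, then $\bm a$ is normal to that plane. For piecewise linear faults this would force $\nabla f_1=\nabla f_2$ in $O$, which is again impossible.
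\end{proof}

The exception in (iii) does occur. In the proof of (i), take a flat disk that slips by a rotation about its axis, and a radially symmetric bump.

\begin{remark}\label{rem:ABM}
The construction in (i) is Volterra's classical observation that the stress of a rigid slip depends only on the boundary curve \cite{Vo}. If $\bg\in H^{1/2}_{00}(S)$ is a non-zero constant near the closed disk, the new slip is also in $H^{1/2}_{00}$. The construction is local and does not involve $\CC$, so it applies in the setting of \cite{ABM}. Consequently \cite[Theorem 4.1]{ABM}, restated in \cite{ALM}, needs an additional hypothesis that excludes locally rigid slips. For the Laplace equation, the need for such a hypothesis was pointed out in \cite{VJ}.
\end{remark}

\section{Examples of non-uniqueness}\label{sec:ex}

We first show that the common direction in Corollary \ref{cor:graph}(iii) cannot be relaxed, however slightly. The example is a closed circuit of sliding rigid blocks, of the kind used in the limit analysis of plastic solids.

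\begin{theorem}\label{th:oct}
Let $\bd_1,\bd_2$ be non-parallel directions. There are two different piecewise linear faults $S_i\in\mathcal S(\bd_i)$, each with five faces, and tangential slips $\bg_i$, constant and non-zero on each face, such that $\bu_1=\bu_2$ on $\{x_3=0\}$ for every $\CC$.
\end{theorem}

\begin{proof}
On the octahedron $Q=\{|\xi_1|+|\xi_2|+|\xi_3|<1\}$ define
\[
\bw_0(\bm\xi)=(-\sgn\xi_2,\ \sgn\xi_1,\ 0),
\]
and set $\bw_0=\bm0$ outside $Q$. The eight faces of $Q$ have normals $(\sgn\xi_1,\sgn\xi_2,\pm1)$, which are orthogonal to $\bw_0$. Across the square $Q\cap\{\xi_1=0\}$ the field jumps by $(0,2,0)$. Across the square $Q\cap\{\xi_2=0\}$ it jumps by $(-2,0,0)$. So the jump is constant, non-zero and tangential on each of these ten polygons, and there are no other jumps.

Let $\Gamma_1$ consist of the first square and the four faces with $\xi_1\xi_2>0$. Let $\Gamma_2$ consist of the second square and the other four faces. In the Appendix we check that $\Gamma_1$ and $\Gamma_2$ are piecewise linear graphs over rhombi, in the directions $(1,-2,0)$ and $(2,1,0)$.

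Choose an invertible map $\bx=\mathbf A\bm\xi+\bx_0$ that sends these directions to $\bd_1,\bd_2$ and sends $\overline Q$ into $\HS$. Let $S_i$ be the image of $\Gamma_i$ without its boundary, and put $\bw(\bx)=\mathbf A\bw_0(\bm\xi)$. Then $S_i\in\mathcal S(\bd_i)$, and $\bw$ is piecewise constant with tangential jumps. Set $\bg_1=[\bw]_{S_1}$ and $\bg_2=-[\bw]_{S_2}$. By Remark \ref{rem:conv}, $\bu_1-\bu_2=\bw$.
\end{proof}

\begin{remark}
For arbitrary piecewise linear faults with slips constant on each face, such block motions are the only ambiguity. Indeed, every component of $\HS\setminus(\overline S_1\cup\overline S_2)$ can be reached from $G$ by crossing finitely many flat pieces, on each of which the jump of $\bw$ is constant. If $\bw$ is constant on one side of such a piece, it is unloaded on the other side and has constant trace. By Lemma \ref{lem:cauchy}(i) and \ref{UC}, it is then constant in the next component. So, within this class, the data determine the stress throughout $\HS$.
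\end{remark}

In the next example one fault has a part hidden inside the enclosed region, which is the configuration left open in \cite{ABMdH}. It shows that ``nondegenerate'' cannot be weakened to ``nowhere rigid'' in Theorem \ref{th:main}.

\begin{proposition}\label{prop:ball}
In a homogeneous medium there are two different dislocations with the same data whose faults are smooth and whose slips are smooth, tangential and nowhere equal to a rigid motion.
\end{proposition}

\begin{proof}
Let $B\Subset\HS$ be a ball centered on the $x_3$ axis. Let $F$ be the concentric horizontal disk of half the radius, with normal $\bm e_3$ and slip $\bga=(x_1^2+x_2^2)\,\bm e_3\times\bx$. Denote its displacement by $\bu_F$. The stress of $\bu_F$ is divergence free, so its traction on $\partial B$ is orthogonal to all rigid motions. Let $\bv$ be the solution of the Lam\'e system in $B$ that has the same traction and is $L^2(B)$-orthogonal to rigid motions. Then $\bw=(\bu_F-\bv)\one_B$ satisfies $\dv(\CC\nabla\bw)=\bm0$ in $\RR^3$.

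The slip $\bga$ is invariant under rotations about the $x_3$ axis, and odd under reflections in planes containing that axis. By uniqueness, so is $\bw$. Hence the inner trace of $\bw$ on $\partial B$, which is smooth, is parallel to $\bm e_3\times\bx$ and tangent to $\partial B$. If this trace agreed with a rigid motion $\br$ on an open set, then Lemma \ref{lem:cauchy}(i) and \ref{UC} would give $\bw=\br$ in $B\setminus\overline F$. This contradicts $\bga\ne\bm0$.

Let $S_1$ be the union of $F$ and the upper hemisphere of $\partial B$, and let $S_2$ be the lower hemisphere, with outward normals on $\partial B$. Put $\bg_1=\bga$ on $F$, $\bg_1=-\bw$ on the upper hemisphere, and $\bg_2=\bw$ on $S_2$. Remark \ref{rem:conv} gives $\bu_1-\bu_2=\bw$.
\end{proof}

\begin{remark}\label{rem:open}
The slips in Theorem \ref{th:oct} jump across edges, so they are $H^{1/2}$ on each face but not on the whole fault. The faults in Proposition \ref{prop:ball} are curved. We do not know whether two piecewise linear faults with tangential (or normal) slips in $H^{1/2}(S_i)\cap L^\infty(S_i)$ can give the same data. By our results, they could not be graphs in a common frame, and both slips would have to be degenerate. We also do not know whether the condition on $\Delta f$, which is used only in \eqref{eq:cap}, can be dropped from Theorem \ref{th:graph}.
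\end{remark}

\appendix
\section{The octahedral faults as graphs}

Fix $|\xi_3|<1$ and put $a=1-|\xi_3|$. The section of $\Gamma_1$ at height $\xi_3$ is the polygonal line
\[
(a,0)\to(0,a)\to(0,-a)\to(-a,0).
\]
Let $p=2\xi_1+\xi_2$ and $q=\xi_1-2\xi_2$, so that $(p/\sqrt5,\ \xi_3,\ q/\sqrt5)$ are orthonormal coordinates. At the four vertices, $(p,q)$ takes the values $(2a,a)$, $(a,-2a)$, $(-a,2a)$ and $(-2a,-a)$. Thus $p$ is strictly decreasing along the line. Apart from its boundary, $\Gamma_1$ is the graph
\[
q=-2p+5\,\sgn(p)\,\big(|p|+|\xi_3|-1\big)_+,\qquad |p|+2|\xi_3|<2 .
\]
This function is continuous and piecewise linear, and the $q$ axis has direction $(1,-2,0)$. The rotation $(\xi_1,\xi_2,\xi_3)\mapsto(-\xi_2,\xi_1,\xi_3)$ maps $\Gamma_1$ onto $\Gamma_2$, and maps this direction to $(2,1,0)$.

\end{document}
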